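\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\title{Three Equations for the Rigid Multiview Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\sch}{sch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract} \noindent
The pictures that $n$ cameras take of two points at distance one form a
divisor in the square of the multiview variety. We find the least number of
equations that cut out this divisor. For generic cameras it is $3,5,4,4$ when
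$n=2,3,4,5$, and it is $3$ for all $n\geq 6$. To cut it out as a scheme,
exactly five equations are needed for all $n \geq 4$. We also determine all
Betti numbers contributed by the distance constraint.
\end{abstract}

\maketitle

\section{Introduction}

A basic task in Algebraic Vision is to decide whether several pictures can
come from one scene. This is done by evaluating polynomials in the image
coordinates. We ask how many polynomials are needed when the scene is a pair
of points at a known distance.

Our setting is that of Joswig, Kileel, Sturmfels and Wagner \cite{JKSW}. Fix
$n\geq 2$ \emph{cameras}, that is, real $3\times 4$-matrices $A_1,\dots,A_n$ of
rank $3$. A vector $f_i$ spanning the kernel of $A_i$ represents the
\emph{focal point} in $\PP^3$. The line $\beta_{ij}$ through $f_i$ and $f_j$ is a
\emph{baseline}. As in \cite{JKSW}, the focal points are always in
\emph{general position}: any four or fewer of the $f_i$ are linearly
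independent.

The closure of the image of $X\mapsto (A_1X,\dots,A_nX)$ is the
\emph{multiview variety} $V_A\subset(\PP^2)^n$. Its ideal $I_A\subset\RR[u]$ has
bilinear and trilinear generators \cite{APT,AST}. Trager, Hebert and Ponce
\cite{THP} studied how many of these are needed. Two world points at distance
one satisfy the irreducible equation
\[
Q(X,Y)\,=\,\sum_{\nu=0}^2 (X_\nu Y_3-Y_\nu X_3)^2-X_3^2Y_3^2\,=\,0 .
\]
The closure of the image of $V(Q)$ in $V_A\times V_A$ is the \emph{rigid
multiview variety}. Its prime ideal is denoted $J_A\subset\RR[u,v]$.

By an \emph{equation} we mean a real multihomogeneous polynomial in $J_A$.
Zeros are taken over the complex numbers. Let $\set(A)$ be the least number of
equations that cut out $V(J_A)$ as a subset of $V_A\times V_A$. Let $\sch(A)$ be
the least number that cut it out as a subscheme. The main theorem of
\cite{JKSW} is the bound $\set(A)\leq 9\binom n2^2$, given by octics, and this
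drops to $16$ for generic cameras \cite[Theorem 7 and Corollary 9]{JKSW}. We
know of no better bound in the literature; see \cite{KK} for a survey of the
area. Table~\ref{tab} shows the exact values.

\begin{table}[h]
\begin{tabular}{lccccc}
\toprule
$n$ & $2$ & $3$ & $4$ & $5$ & $\geq 6$\\
\midrule
$\set(A)$ for generic $A$ & $3$ & $5$ & $4$ & $4$ & $3$\\
$\sch(A)$ for all $A$ & $9$ & $6$ & $5$ & $5$ & $5$\\
\bottomrule
\end{tabular}
\smallskip
\caption{\label{tab}The least number of equations for $V(J_A)$ in $V_A\times V_A$.}
\end{table}

Genericity has an explicit meaning here. Let $s_i=Q(f_i,\,\cdot\,)$ be the
equation of the unit sphere around $f_i$. We call $A$ \emph{generic} if
\begin{enumerate}
\item[(G1)] $Q(f_i,f_j)\neq 0$ for all $i,j$. That is, no focal point is at
infinity, and no two have distance one.
\item[(G2)] No baseline meets $V(s_i,s_j)$ for any $i\neq j$.
\end{enumerate}
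These conditions are Zariski open. The proof of Theorem \ref{thm:main}(c) shows
that they can be satisfied for every $n$.

In Section 2 we translate equations into forms on $\PP^3\times\PP^3$ with
prescribed multiplicities, and we treat two and three cameras. Section 3 states
and proves the main result. It establishes Table~\ref{tab}, and it shows that
$\set(A)=3$ for all $A$, generic or not, once $n$ is large. Section 4 passes
from sets and schemes to the minimal free resolution of $J_A$.

\section{Residual Forms and Few Cameras}

Let $T=\RR[X_0,\dots,X_3]$. Forms in $(X,Y)$ of bidegree $(d,e)$ are elements
of $T_d\otimes T_e$. For $a\in\NN^n$, let $T(d;a)\subset T_d$ consist of the forms
with multiplicity at least $a_i$ at each $f_i$. Let $V_i\subset T_1$ be the row
space of $A_i$, and put $[ijk]=\det(f_i,f_j,f_k,X)$. Linear coordinates
$x_1,\dots,x_4$ are \emph{adapted} to a list of focal points if these are the
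first unit vectors. A form $F\in T_d$ then has multiplicity $d-\deg_{x_i}F$ at
the $i$th point of the list.

Let $P$ be the blow-up of $\PP^3$ at the focal points, with hyperplane class $H$
and exceptional planes $E_i$. Set $L_a=|a|H-\sum a_iE_i$. We use three known
facts.

\begin{enumerate}
\item[(F1)] Ideals $\mathfrak a_1,\dots,\mathfrak a_d$ generated by linear forms
satisfy
$\mathfrak a_1\cdots\mathfrak a_d=\bigcap_{K\neq\emptyset}(\sum_{i\in K}\mathfrak a_i)^{|K|}$,
by Conca and Herzog \cite[\S3]{CH}. In particular,
$V_1^{a_1}\cdots V_n^{a_n}=T(|a|;a)$.
\item[(F2)] Points in general position in $\PP^3$, with multiplicities
$m_1\geq m_2\geq\cdots$, impose independent conditions on $T_d$ if
$d\geq m_1+m_2-1$ and $d\geq\lfloor(1+\sum m_i)/3\rfloor$. This is due to
Catalisano, Trung and Valla \cite{CTV}.
\item[(F3)] The cameras define a morphism $\phi:P\to V_A$, which is an
isomorphism for $n\geq3$. See Lieblich and Van Meter \cite[\S2]{LV}. For $n=2$,
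the strict transform $\tilde\beta_{12}$ is the fiber over a point $e$, and all
other fibers are points.
\end{enumerate}

By (F1), the ring $R=\RR[u]/I_A$ has graded pieces $R_a=T(|a|;a)=H^0(P,L_a)$.
The distance constraint is governed by the $R$-module
\[
M=\bigoplus_{a\in\NN^n}M_a,\qquad M_a\,=\,T(|a|-2;a)\,=\,H^0(P,L_a-2H).
\]
Let $D\subset P\times P$ be the pullback of the divisor $V(Q)$. Since the $f_i$
are real, no $s_i$ is the zero polynomial. Hence $D$ is reduced and
irreducible, and its image is $V(J_A)$. For $F\in M_a\otimes M_b$, we write
$Z(F)\subset P\times P$ for the zero scheme of $F$ as a section of
$(L_a-2H)\boxtimes(L_b-2H)$.

\begin{lem}\label{lem:dict}
The substitution $u_i=A_iX$, $v_i=A_iY$ identifies $J_A/(I_A(u)+I_A(v))$ with
$Q\cdot(M\otimes M)$. For $n\geq 3$, the equations $QF_1,\dots,QF_r$ cut out
$V(J_A)$ as a set if and only if $\,\bigcap Z(F_k)\subset D$ as sets. They cut it
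out as a scheme if and only if $\,\bigcap Z(F_k)=\emptyset$.
\end{lem}

\begin{proof}
An element of $R_a\otimes R_b$ comes from $J_A$ if and only if it equals $QF$ for
some form $F$. The form $Q$ does not vanish identically on $f_i\times\PP^3$ or on
$\PP^3\times f_i$, so $F$ and $QF$ have the same multiplicities there. This gives
the first claim. The others follow from (F3), because the ideal sheaf generated
by the $QF_k$ is the product of those of $D$ and $\bigcap Z(F_k)$.
\end{proof}

We call $F$ the \emph{residual} of the equation $QF$. In lower bounds we may
assume that all residuals are nonzero. If $M_a\neq0$ then $a_i\leq|a|-2$ for all
$i$. So $|a|-2>0$, and the support of $a$ has at least two elements. If
$a_i+a_j>|a|-2$ then $L_a-2H$ has negative degree on $\tilde\beta_{ij}$, and all
its sections vanish on that curve.

A form is \emph{admissible} if it lies in $T(d;a)\otimes T(d;b)$ for some
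$d,a,b$ with $|a|,|b|>d$.

\begin{lem}\label{lem:adm}
Let $n\geq3$. If $Q$ lies in the radical of an ideal generated by $r$ admissible
forms $F_1,\dots,F_r$, then $\set(A)\leq r$.
\end{lem}

\begin{proof}
For each $F_k$ we can decrease $a$ and $b$ until $|a|=|b|=d+1$. Then
$F_k^2\in M_{2a}\otimes M_{2b}$, and $Z(F_k^2)$ maps into $V(F_k)$. Apply
Lemma~\ref{lem:dict} to the $QF_k^2$.
\end{proof}

The simplest residuals are $\ell(X)^2\ell'(Y)^2$, where $\ell$ and $\ell'$ are
planes containing baselines $\beta_{ij}$ and $\beta_{kl}$. By (F1), the entries of
$\ell(X)X$ are bilinear forms in $(u_i,u_j)$. The corresponding equation is the
octic
\begin{equation}\label{eq:octic}
O(\ell,\ell')\,=\,Q\bigl(\ell(X)X,\;\ell'(Y)Y\bigr).
\end{equation}
It has the degree class $(220..220..)$ used in \cite{JKSW}. Its residual
vanishes at $(x,y)\in P\times P$ if and only if $x$ is on the strict transform of
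$\ell$, or $y$ is on that of $\ell'$, where the transforms are taken at the two
focal points of the respective baseline.

\begin{prop}\label{prop:two}
Let $n=2$. Then $\sch(A)=9$, and this is attained by octics. Moreover
$\set(A)\leq 3$, with equality if {\rm (G1)} holds.
\end{prop}

\begin{proof}
In adapted coordinates, $M_a$ is spanned by the monomials of degree $|a|-2$ with
$\deg_{x_1}\leq a_2-2$ and $\deg_{x_2}\leq a_1-2$. So $M$ is generated by
$x_3^2,x_3x_4,x_4^2\in M_{(2,2)}$, and nine octics suffice. The degree in
$x_3,x_4$ grades the standard affine chart of $V_A$ around $e$, and the ideal of
$e$ is the part of positive degree. The three generators are independent
elements of lowest degree. Hence the stalk of $M\otimes M$ at $(e,e)$ needs nine
generators.

Next, take the octics $O(\ell_k,\ell_k)$ for three distinct planes $\ell_k$
through $\beta_{12}$. At a common zero $(x,y)$ of the residuals, one of $x,y$ lies
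on two of the planes, and thus on $\tilde\beta_{12}$. But $V(J_A)$ contains
$e\times V_A$ and $V_A\times e$, because every quadric $Q(X,\cdot\,)$ meets
$\beta_{12}$ (cf.~\cite[Lemma 8]{JKSW}). So $\set(A)\leq3$.

Let $C\subset E_1$ be a line that misses $\tilde\beta_{12}$. Under (G1), the image
of $C\times C$ is disjoint from $V(J_A)$. Every equation with nonzero residual
has positive bidegree on $C\times C$, so any two have a common zero there.
\end{proof}

\begin{prop}\label{prop:three}
Let $n=3$. Then $\sch(A)=6$, and this is attained by octics. If no focal point
is at infinity then $\set(A)\leq5$.
\end{prop}

\begin{proof}
Choose general planes $\ell_1,\ell_2,\ell_3$ through $\beta_{12}$ and
$\ell_4,\ell_5,\ell_6$ through $\beta_{13}$. The first camera sees them as six
lines, whose only concurrent triples are $123$ and $456$. Take the octics
$O(\ell_k,\ell_{\pi(k)})$, where $\pi$ exchanges $3$ and $4$. A common zero of the
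residuals gives a partition $\{1,\dots,6\}=K\sqcup K'$ such that $K$ and $\pi(K')$
are both concurrent. No such partition exists, so $\sch(A)\leq6$.

Suppose that five residuals $F_k\in M_{a_k}\otimes M_{b_k}$ have no common zero.
Restrict them to $P\times\Pi$, where $\Pi$ is a plane that misses the focal
points. They have positive degree on $\Pi$. No three of them vanish on the same
$\tilde\beta_{ij}\times\Pi$, since the other two would have a common zero there.
Let $K_i$ be the set of $k$ with $a_{ki}<|a_k|-2$. If $k\notin K_i$ then $F_k$
vanishes on $\tilde\beta_{ij}\times\Pi$ for each $j\neq i$ in $\supp(a_k)$, and
there is such a $j$. Therefore $K_i\neq\emptyset$ and $|K_i\cup K_j|\geq3$ for
$i\neq j$. By Hall's Marriage Theorem, we may assume $i\in K_i$ for $i=1,2,3$.

Use adapted coordinates with $x_4=1$, and affine coordinates $y_1,y_2$ on $\Pi$.
Then $(x_1,x_2,x_3,y_1,y_2)$ is a tuple of sections of the same five line
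bundles as $(F_1,\dots,F_5)$. It has a transversal zero, so all nearby tuples
have a zero. The tuples with a zero form a Zariski closed set. Hence all tuples
have a zero, a contradiction.

For the last claim, note that $Q$ vanishes whenever $X$ or $Y$ lies on the
\emph{absolute conic} $\Omega=V(X_3,X_0^2+X_1^2+X_2^2)$. Let $s$ be a sphere
through $f_1,f_2,f_3$. It contains $\Omega$, and it meets the plane $x_4=0$
transversally in the circumcircle $C$ of the three points. The quartics
\[
g_0=(X_3\,x_4)^2,\qquad g_1=s^2,\qquad g_2=X_3\,x_1x_2x_3
\]
lie in $M_{(2,2,2)}$. As sections on $P$, the first two vanish together only on
$\Omega\cup\tilde C$. The cubic $x_1x_2x_3$ cuts the divisor $2f_1+2f_2+2f_3$ on
$C$, so $g_2$ vanishes on $\tilde C$ only where $X_3=0$. Thus all common zeros of
$g_0,g_1,g_2$ are on $\Omega$. We now use a classical device (cf.~\cite{SV}).
The five residuals $\sum_{i+j=k}g_i(X)g_j(Y)$, for $0\leq k\leq4$, are the
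coefficients of a product of two quadratic polynomials. They vanish together
only if one factor is zero, hence only on $D$.
\end{proof}

\section{The Least Number of Equations}

We now come to the main result.

\begin{thm}\label{thm:main}
Let the focal points of $A$ be in general position.
\begin{enumerate}
\item[(a)] The number $\sch(A)$ is $9$ for $n=2$, it is $6$ for $n=3$, and it is
$5$ for $n\geq4$. It is always attained by octics of degree class $(220..220..)$.
\item[(b)] If $A$ is generic, then $\set(A)$ is $3,5,4,4$ for $n=2,3,4,5$
respectively, and $\set(A)=3$ for $n\geq6$.
\item[(c)] Every $A$ with $n\geq5$ has $\set(A)\in\{3,4\}$. There is an absolute
constant $n_0$ such that every $A$ with $n\geq n_0$ has $\set(A)=3$.
\end{enumerate}
\end{thm}

The hardest part is the upper bound in (b) for four and six cameras. By
Lemma~\ref{lem:adm}, it would suffice to write $Q^N$ as a sum of four,
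respectively three, admissible forms. We instead use summands whose
multiplicities fall short by one. We arrange that their leading terms vanish on
the unit spheres. This lets us gain the missing multiplicity, one summand at a
time, without changing the radical. We assume (G1) and (G2) in the next four
lemmas.

Fix $N\geq1$. For a pair $\sigma$ of cameras, let $W^c_\sigma\subset T_{2N}$ consist
of the forms with multiplicity at least $N$ at both focal points, and at least
$c$ along the baseline $\beta_\sigma$. For $i\in\sigma$ and $F\in W^0_\sigma$, the
\emph{leading term} $\lambda_i(F)\in\Sym^NV_i$ is the coefficient of $t^N$ in
$F(X+tf_i)$. Let $\rho_i$ denote reduction modulo $s_i$. Given pairs
$\sigma,\tau$ with marked elements $i\in\sigma$ and $j\in\tau$, we call a form
$B\in W^1_\sigma\otimes W^1_\tau$ \emph{prepared} if
\begin{equation}\label{eq:prep}
(\lambda_i\otimes\rho_i)(B)=0\qquad\text{and}\qquad(\rho_j\otimes\lambda_j)(B)=0 .
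\end{equation}

\begin{lem}\label{lem:gain}
Let $B$ be prepared, and let $\mathfrak b$ be a bihomogeneous ideal with
$Q\in\sqrt{\langle B\rangle+\mathfrak b}$. Then some admissible form is congruent
to a positive power of $B$ modulo $\mathfrak b$.
\end{lem}

\begin{proof}
Choose coordinates $x$ adapted to $\sigma$ and $y$ adapted to $\tau$, with the
marked points listed first. Then $B$ has degree at most $N$ in each of
$x_1,x_2,y_1,y_2$. Let $\lambda$ be the coefficient of $x_1^N$ in $B$. By
(\ref{eq:prep}), it is divisible by $s=s_i(Y)$. Since $B$ vanishes on
$\beta_\sigma\times\PP^3$, we have $\deg_{x_2}\lambda\leq N-1$.

Write $Q^m=hB+G$, where $m\geq 1$ and $G\in\mathfrak b$ has bidegree $(2m,2m)$.
Setting $X=f_i$ shows that the coefficient of $x_1^{2m}$ in $G$ is $s^m$. Consider
the polynomial
\[
B'\,=\,B^{2m}\,-\,G\cdot x_1^{2m(N-1)}\cdot\frac{\lambda^{2m}}{s^m}.
\]
It has bidegree $(4mN,4mN)$. The coefficients of $x_1^{2mN}$ cancel, so
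$\deg_{x_1}B'<2mN$. The bound on $\deg_{x_2}\lambda$ gives $\deg_{x_2}B'\leq2mN$. By
(G1), the degree of $s$ in $y_1$ and in $y_2$ is exactly $2$. Hence $B'$ has degree
at most $2m+2mN-2m=2mN$ in each of these variables.

So the multiplicities of $B'$ add up to more than its degree in $X$, and to at
least its degree in $Y$. Exchanging the roles of $X$ and $Y$ gives a form $B''$.
The product $B'B''$ is admissible, and it is congruent to $B^{4m}$.
\end{proof}

We use the following two lists $(\sigma_k,\tau_k)_{k=1,\dots,r}$. The marked
elements $i_k\in\sigma_k$ and $j_k\in\tau_k$ are underlined.
\begin{equation}\label{eq:lists}
\begin{array}{ll}
r=4: & (\underline12,\underline12),\ \ (1\underline2,\underline34),\ \
(\underline34,1\underline2),\ \ (3\underline4,3\underline4),\smallskip\\
r=3: & (\underline12,\underline12),\ \ (\underline34,\underline34),\ \
(\underline56,\underline56).
\end{array}
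\end{equation}
Up to order, each list is unchanged when $X$ and $Y$ are exchanged.

\begin{lem}\label{lem:split}
For either list and $N\geq3c$, we have
$\,T_{2N}\otimes T_{2N}=\sum_k W^c_{\sigma_k}\otimes W^c_{\tau_k}$.
\end{lem}

\begin{proof}
Use coordinates adapted to $f_1,\dots,f_4$. A monomial of degree $2N$ has degree
at least $N$ in $x_3,x_4$ or in $x_1,x_2$. So $T_{2N}=W^N_{12}+W^N_{34}$, and this
settles the case $r=4$. For $r=3$ we first prove
\begin{equation}\label{eq:jets}
W^0_{12}\,=\,W^c_{12}+\bigl(W^0_{12}\cap W^c_{34}\cap W^c_{56}\bigr).
\end{equation}
Let $\mathfrak p=\langle x_3,x_4\rangle$ and $q=[134][256]$. Up to a nonzero scalar,
$q\equiv x_1x_2$ modulo $\mathfrak p$. For $\{i,j,k,l\}=\{3,4,5,6\}$, the quartics
\[
[12i]\,[jkl]\,q\qquad\text{and}\qquad[12i]\,[ijl]\,[1jk]\,[2kl]
\]
are double at all six points. The forms $[jkl]$ and $[ijl]$ are independent
modulo $\mathfrak p$, because $\beta_{jl}$ misses $\beta_{12}$. The forms $[12i]$
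span $\mathfrak p_1$. Hence each monomial $x_1x_2\cdot x_\mu x_\nu$ with
$\mu\leq2<\nu$ is congruent modulo $\mathfrak p^2$ to a quartic that is double at
all six points.

For $d<c$, the space $W^d_{12}/W^{d+1}_{12}$ is spanned by the products of
$(x_1x_2)^{N-2d}$ with $d$ of these monomials. Each product is represented by
$q^{N-2d}$ times $d$ such quartics. This representative lies in
$W^0_{12}\cap W^c_{34}\cap W^c_{56}$, since $N-2d\geq c$. So (\ref{eq:jets}) holds.

By (F2), the map $T_{2N}\to\bigoplus_kT_{2N}/W^0_{\sigma_k}$ is surjective. By
(\ref{eq:jets}) and its two analogues, so is
$T_{2N}\to\bigoplus_kT_{2N}/W^c_{\sigma_k}$. Therefore $T_{2N}$ is spanned by forms
that lie in two of the three spaces $W^c_{\sigma_k}$. Any two such forms lie in a
common $W^c_{\sigma_k}$, and the claim follows.
\end{proof}

The next lemma provides the forms with which we correct leading terms. For a
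set $K$ of cameras, let $C_K\subset T_{2N}$ consist of the forms with multiplicity
at least $N+1$ at each focal point in $K$.

\begin{lem}\label{lem:sphere}
Let $K$ and $K'$ be sets of two or four cameras whose intersection is a pair
$\tau$, and let $i\neq i'$. There exists $c$ such that, for all $N$,
\[
W^c_\tau\,\subset\,C_K+\bigl(C_{K'}\cap\langle s_{i'}\rangle\bigr)+\langle s_i\rangle .
\]
\end{lem}

\begin{proof}
Let $\Delta_K$ be the union of the baselines within $K$. It is the zero set of
finitely many forms $\mu$ whose multiplicity at each focal point in $K$ exceeds
$\frac12\deg\mu$. Indeed, take two planes through the baseline if $|K|=2$, and take
the products of three faces of the tetrahedron if $|K|=4$.

Call a form of even degree $2d$ \emph{$K$-heavy} if it has multiplicity at least
$d+2$ at each focal point in $K$. This property is preserved under
multiplication by quadrics through these points. By (G1), those quadrics have no
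common zero on $V(s_i)$. So the even part of $T/\langle s_i\rangle$ is a finite
module over the algebra they generate. For large $p$, the product of $\mu^{2p}$
with each of finitely many homogeneous module generators is $K$-heavy. Hence
every multiple of $\mu^{2p}$ of even degree is congruent to a $K$-heavy form
modulo $s_i$. The same holds for $K'$ and its forms $\mu'$.

Let $\mathfrak a$ be the ideal generated by $s_i$, all $\mu^{2p}$, and all
$s_{i'}(\mu')^{2p}$. Then
\[
V(\mathfrak a)\,=\,V(s_i)\cap\Delta_K\cap\bigl(V(s_{i'})\cup\Delta_{K'}\bigr)
\,\subset\,\beta_\tau .
\]
The inclusion uses (G2). It also uses that distinct baselines can meet only in
focal points, which are not on $V(s_i)$. By the Nullstellensatz, $\mathfrak a$
contains the $c$th power of the ideal of $\beta_\tau$ for some $c$. Finally,
$K$-heavy forms of degree $2N$ lie in $C_K$, and $s_{i'}$ times a $K'$-heavy form of
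degree $2N-2$ lies in $C_{K'}$.
\end{proof}

\begin{lem}\label{lem:prepare}
For either list in {\rm(\ref{eq:lists})} and all large $N$, the form $Q^N$ is a sum
of $r$ prepared forms.
\end{lem}

\begin{proof}
Choose $c\geq1$ that works in all instances of Lemma~\ref{lem:sphere}, and let
$N\geq3c$. Lemma~\ref{lem:split} gives $Q^N=\sum B_k$ with
$B_k\in W^c_{\sigma_k}\otimes W^c_{\tau_k}$. Put
$\mathcal W_k=W^1_{\sigma_k}\otimes W^1_{\tau_k}$, and let
$\varepsilon_k,\varepsilon_k'$ be the two maps in (\ref{eq:prep}) on this space.

Fix $k$. Inspection of (\ref{eq:lists}) shows that there are indices $l,m$ with
\[
\sigma_k\cap\sigma_l=\sigma_k\cap\sigma_m=\tau_l\cap\tau_m=\emptyset
\qquad\text{and}\qquad i_l\neq i_m .
\]
We shall find $G_l\in\mathcal W_k\cap\mathcal W_l$ and
$G_m\in\mathcal W_k\cap\mathcal W_m$ such that
\begin{equation}\label{eq:move}
\varepsilon_k(G_l+G_m)=\varepsilon_k(B_k),\quad\
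\varepsilon'_k(G_\nu)=\varepsilon_\nu(G_\nu)=\varepsilon'_\nu(G_\nu)=0
\ \text{ for }\nu=l,m.
\end{equation}
Subtract $G_l+G_m$ from $B_k$, add $G_l$ to $B_l$, and add $G_m$ to $B_m$. This keeps
the sum, makes $\varepsilon_k(B_k)$ zero, and leaves the other $2r-1$ values in
(\ref{eq:prep}) unchanged. By symmetry, there is a similar correction for
$\varepsilon'_k(B_k)$. We compute all $2r$ corrections from the original forms and
apply them together. The resulting forms are prepared.

It remains to solve (\ref{eq:move}). Write $i=i_k$, and let
$\Lambda\subset\Sym^NV_i$ consist of the forms that vanish on $\beta_{\sigma_k}$. Then
$\varepsilon_k(B_k)$ is a sum of tensors $\lambda\otimes\rho_i(z)$ with
$\lambda\in\Lambda$ and $z\in W^c_{\tau_k}$. The $N$th power of the plane through
$\beta_{\sigma_k}$ and $f_{i_l}$ lies in $\Lambda$ and is nonzero at $f_{i_m}$. So
$\Lambda$ is spanned by forms that vanish at $f_{i_l}$ or at $f_{i_m}$. By linearity,
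and by the symmetry between $l$ and $m$, it suffices to treat one tensor
$\lambda\otimes\rho_i(z)$ with $\lambda(f_{i_l})=0$.

For $\nu=l,m$, put $p_\nu=x_1^N\lambda$ in the coordinates adapted to
$\sigma_k\cup\sigma_\nu$, with $f_i$ listed first. This form has degree at most $N$ in
each variable, and it vanishes on both baselines. So
$p_\nu\in W^1_{\sigma_k}\cap W^1_{\sigma_\nu}$ and $\lambda_i(p_\nu)=\lambda$. In addition
$\lambda_{i_l}(p_l)=0$, because $\lambda(f_{i_l})=0$. Lemma~\ref{lem:sphere} gives
\[
z\equiv z_l+z_m \ \bmod s_i,\qquad z_l\in C_{\tau_k\cup\tau_l},\qquad
z_m\in C_{\tau_k\cup\tau_m}\cap\langle s_{i_m}\rangle .
\]
Set $G_\nu=p_\nu\otimes z_\nu$. The multiplicities of $z_\nu$ exceed $N$. Hence $z_\nu$
lies in $W^1_{\tau_k}\cap W^1_{\tau_\nu}$, and $\varepsilon_k'$ and $\varepsilon_\nu'$ kill
$G_\nu$. We have $\varepsilon_l(G_l)=0$ since $\lambda_{i_l}(p_l)=0$, and
$\varepsilon_m(G_m)=0$ since $s_{i_m}$ divides $z_m$. Finally,
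$\varepsilon_k(G_l+G_m)=\lambda\otimes\rho_i(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:two} covers $n=2$, so let $n\geq3$.

(a) By Proposition~\ref{prop:three}, we may assume $n\geq4$. Choose general planes
$\ell_1,\ell_2$ through $\beta_{12}$, then $\ell_3,\ell_4$ through $\beta_{13}$, and
$\ell_5$ through $\beta_{14}$. The first camera sees them as five lines, no three of
which are concurrent. Take the five octics $O(\ell_k,\ell_k)$ from
(\ref{eq:octic}). If their residuals all vanished at $(x,y)$, then the first image
of $x$ or of $y$ would lie on three of the lines. So $\sch(A)\leq5$. Conversely, let
$\Pi$ be a plane that misses the focal points. Residuals have positive bidegree
on the fourfold $\Pi\times\Pi$, so any four of them have a common zero.

(b) Take $r=4$ if $n\in\{4,5\}$, and $r=3$ if $n\geq6$. By Lemma~\ref{lem:prepare},
the form $Q$ lies in the radical of an ideal with $r$ prepared generators. Apply
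Lemma~\ref{lem:gain} to each generator in turn, with $\mathfrak b$ generated by the
other current generators. Each step keeps the radical. We end with $r$
admissible forms, so $\set(A)\leq r$ by Lemma~\ref{lem:adm}. The upper bound for
$n=3$ is in Proposition~\ref{prop:three}.

For the lower bounds, let $F_k\in M_{a_k}\otimes M_{b_k}$ be the residuals of $r$
equations that cut out the set $V(J_A)$. By (G1), each
$E_i\times E_j\simeq\PP^2\times\PP^2$ is disjoint from $D$. So the residuals have no
common zero on it. Taking Chern classes, we get
\[
\prod_{k=1}^r(a_{ki}\,\xi+b_{kj}\,\eta)\,=\,0\quad\text{in }\
\ZZ[\xi,\eta]/\langle\xi^3,\eta^3\rangle,\qquad\text{for all }i,j .
\]
All coefficients are nonnegative. Hence the indices $k$ cannot be split into two
groups of size at most two such that the supports of the $a_k$ in the first
group have a common element, as do the supports of the $b_k$ in the second
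group. This rules out $r\leq2$. For $r=3$, it forces the supports of
$a_1,a_2,a_3$ to be pairwise disjoint, so $n\geq6$. For $n=3$, any two supports
meet, so $r\geq5$.

(c) Let $n\geq5$. Applying (F2) to the multiplicities $(2,1,1,1,1)$ gives
\[
T_2\,=\,T(2;\,2,1,0,0,0,\dots)+T(2;\,0,0,1,1,1,0,\dots).
\]
So $Q$ is a sum of four admissible forms, and $\set(A)\leq4$.

Suppose that two equations suffice, with residuals $F_1,F_2$ as above. Each
component of $V(F_1,F_2)\subset\PP^3\times\PP^3$ has dimension at least $4$, while the
locus that is blown up has dimension $3$. Thus $V(F_1,F_2)\subset V(Q)$. The form
$F_1$ vanishes on $\Xi\times\PP^3$, where $\Xi$ is a set of at least three real
points that includes the focal points in $\supp(a_1)$. Indeed, if that support
is a pair, then we can take the real points of its baseline. Likewise $F_2$
vanishes on $\PP^3\times\Xi'$ with $|\Xi'|\geq3$. So $Q$ vanishes on $\Xi\times\Xi'$.

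In a real zero of $Q$, the two points are both finite or both at infinity. Three
distinct unit spheres share at most two real points, so $\Xi$ is at infinity. By
symmetry, the focal points in $\supp(a_2)$ are at infinity too. There are at
most three such focal points, so some $i$ lies in both supports. Then
$f_i\times\PP^3\subset V(Q)$, which is false. Hence $\set(A)\geq3$.

The three admissible forms in (b) involve only six cameras. It remains to find
six generic cameras in $A$ when $n$ is large. Divide the directions in $\RR^3$ into
finitely many classes, so that lines in one class make angles below $60^\circ$.
Color each pair of finite focal points by the class of its direction, and by
whether its length is in $(0,\frac14)$, $[\frac14,3]$ or $(3,\infty)$. A set with all
distances in $[\frac14,3]$ has bounded size. By Ramsey's Theorem, for $n\geq n_0$
there are six focal points whose pairs all have one color, with lengths all
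below $\frac14$ or all above $3$.

These points satisfy (G1). Suppose that one of their baselines $\beta_{kl}$
contains a point $p\in V(s_i,s_j)$. Then $p$ is finite, because $V(s_i)$ has no real
point at infinity. So $p$ is on the perpendicular bisector of $f_i$ and $f_j$. By
the angle condition, $\beta_{kl}$ is transversal to that plane, and hence $p$ is
real. If the lengths exceed $3$, this is impossible. If they are below $\frac14$,
then $f_k$ is within $\frac14$ of the bisector. So $p$ is within $\frac12$ of $f_k$, and
within $\frac34$ of $f_i$, which is also impossible. Thus (G2) holds.
\end{proof}

\begin{rem}
The degrees produced by Lemma~\ref{lem:gain} are large, and we have not optimized
them. Linear algebra suffices if nine focal points impose independent conditions
on quadrics. Divide them into three triples. As at the end of the proof of
Lemma~\ref{lem:split}, we get $Q=F_1+F_2+F_3$, where $F_k$ vanishes whenever $X$ or
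$Y$ is in the $k$th triple. The three equations $QF_k^2$ have degree class
$(222..222..)$, and they cut out $V(J_A)$.

Theorem~\ref{thm:main} does not give the exact value of $\set(A)$ for non-generic
configurations with few cameras. We do not know whether $n_0=6$ works.
\end{rem}

\section{Syzygies}

The Betti tables of $J_A$ for $n=2,3$ were computed in \cite[\S2]{JKSW}, and its
minimal generators for all $n$ were predicted in \cite[Conjecture 6]{JKSW}. In this
section we determine all multigraded Betti numbers, for all $n$. As before, we
work relative to the ambient variety, so the Betti numbers of $I_A$ are taken as
given. Only general position is assumed.

The \emph{Betti polynomial} of a graded $\RR[u]$-module $G$ is
$\mathcal B_G(t,z)=\sum_{p,a}\dim\Tor_p(G,\RR)_a\,t^pz^a$. For $b\in\NN^n$, let $h_b=0$
if $|\supp(b)|\leq1$, and otherwise let
\[
h_b\,=\,\binom{|b|+1}{3}-\sum_{i=1}^n\binom{b_i+2}{3}+
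\begin{cases}1&\text{if }|\supp(b)|=2,\\0&\text{if }|\supp(b)|\geq3.\end{cases}
\]
For $a\in\NN^n$, define
\[
\chi_a=\sum_{b\leq a}(-1)^{|b|}\,h_b\prod_{i=1}^n\binom{3}{a_i-b_i},\qquad
\gamma_a=\begin{cases}\binom{|a|+2}{5}&\text{if }a\in\{0,1\}^n,\\
\ \ 0&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:betti}
The $\ZZ^{2n}$-graded Betti polynomial of $\,\RR[u,v]/J_A$ is
\[
\mathcal B_R(t,z)\,\mathcal B_R(t,w)\,+\,t\,\mathcal B_M(t,z)\,\mathcal B_M(t,w),
\]
and we have
\[
\mathcal B_M(t,z)\,=\,\sum_{a\in\NN^n}
\bigl(\gamma_a\,t^{|a|-3}+(\gamma_a+\chi_a)\,t^{|a|-4}\bigr)\,z^a .
\]
In particular, $J_A$ has Castelnuovo--Mumford regularity $8$ for every $n\geq2$.
\end{thm}

For $n=2$ we get $\mathcal B_M(t,1)=3+4t+t^2$. Its square has the coefficients
$9,24,22,8,1$, which form the last row of the first Betti table in \cite{JKSW}. For
$n=3$ we get $\mathcal B_M(t,1)=13+54t+\cdots$. In general, $M$ has $1,3,1$ generators
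in each degree of type $(111),(22),(211)$ respectively, and no others. So the
coefficient of $t$ in the theorem is the one predicted in \cite{JKSW}.

We use Koszul cohomology, following Green \cite{Gr}. The space
$K^q(G)_a=\Tor_{|a|-q}(G,\RR)_a$ is the $q$th cohomology of a complex with $q$th term
\begin{equation}\label{eq:koszul}
\bigoplus_{b\in\NN^n,\ |b|=q}\wedge^{a_1-b_1}V_1\otimes\cdots\otimes
\wedge^{a_n-b_n}V_n\otimes G_b .
\end{equation}

\begin{lem}\label{lem:rows}
We have $\dim M_b=h_b$. Moreover, $K^q(R)=0$ for $q\geq4$, and $K^q(M)=0$ for
$q\notin\{3,4\}$.
\end{lem}

\begin{proof}
For $d\geq-2$ and $b\in\NN^n$, the line bundle $dH-\sum b_iE_i$ has no $H^2$ or $H^3$.
Its $H^1$ is the cokernel of the map that sends a form in $T_d$ to its Taylor
expansions of order less than $b_i$ at the points $f_i$. By (F2), we have
$H^1(L_b)=0$, and the module $M'=\bigoplus_bH^1(L_b-2H)$ is zero in degrees with
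$|\supp(b)|\geq3$.

We describe the other degrees in adapted coordinates. The Taylor expansions at
$f_1$ have a basis of Laurent monomials $x_1^{d-j}m$, where $m$ is a monomial of
degree $j<b_1$ in $x_2,x_3,x_4$. If $\supp(b)=\{1\}$, then those with $j=b_1-1$ form a
basis of $M'_b$. If $\supp(b)=\{1,2\}$, then no negative exponents occur, and the
bases at $f_1$ and $f_2$ share exactly one monomial, namely
$x_1^{b_2-1}x_2^{b_1-1}$. So $M'_b$ has dimension one. This proves $\dim M_b=h_b$.

It also shows that the degrees with support $\{1,2\}$ form a submodule of $M'$. This
submodule is free of rank one over the two variables $x_2\in V_1$ and $x_1\in V_2$,
and the other variables kill it. The quotient of $M'$ by all such submodules is
a direct sum of copies of the rings $\Sym V_i$, each generated in total degree one.
All these pieces are resolved by Koszul complexes, and they are generated in
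total degree at most two. Hence $K^q(M')=0$ for $q\geq3$.

Now replace $G_b$ by the line bundle $L_b$ in (\ref{eq:koszul}). This gives a tensor
product of truncated Koszul complexes, pulled back from the $n$ image planes.
It is a right resolution of a vector bundle on the threefold $P$. Its
hypercohomology vanishes in degrees $q\geq4$, also after a twist by $-2H$. For
$q\geq4$, the hypercohomology spectral sequence therefore gives $K^q(R)=0$ and a
surjection $K^{q-2}(M')\to K^q(M)$. So $K^q(M)=0$ for $q\geq5$. For $q\leq2$ we use
that $M_b=0$ when $|b|\leq2$.
\end{proof}

The nonzero spaces $M_b$ with $|b|=3$ are spanned by the planes $[B]=[ijk]$, where
$B=\{i<j<k\}$. For a set $\sigma$ of cameras and an alternating bilinear form $\omega$
on $\RR^4$, put
\[
\zeta_\omega\,=\sum_{B\subset\sigma,\ |B|=3}\
\Bigl(\bigotimes_{l\in\sigma\setminus B}\omega(f_l,X)\Bigr)\otimes[B].
\]

\begin{lem}\label{lem:strand}
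We have $\dim K^3(M)_a=\gamma_a$. If $a\in\{0,1\}^n$ has support $\sigma$, then
$K^3(M)_a$ is spanned by the $\zeta_\omega$ with $\omega$ nondegenerate.
\end{lem}

\begin{proof}
There are no boundaries, so $K^3(M)_a$ is the space of cycles
$\sum t_B\otimes[B]$. Suppose that some entry of $a$ exceeds one, say $a_1\geq2$. Look
at the component of the differential that raises the degree of $[B]$ in the first
camera. It is injective on $t_B$. If $1\in B$ then no other summand contributes to
its target, so $t_B=0$. If $1\notin B$ then the other contributing triples contain
$1$, so again $t_B=0$.

Now let $a\in\{0,1\}^n$ have support $\sigma$, with $s=|\sigma|\geq3$. There is one cycle
condition for each set $C\subset\sigma$ of size four. In adapted coordinates, one sees
that the solutions $m_l\in V_l$ of the alternating relation
$\sum_{l\in C}\pm[C\setminus l]\,m_l=0$ are exactly the tuples $m_l=\omega(f_l,X)$.

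Let $U=\wedge^2\RR^4$, and identify $V_l^*$ with $U_l=f_l\wedge\RR^4\subset U$. The dual of
$K^3(M)_a$ is then the quotient $\Gamma_\sigma$ of
$\bigoplus_B\bigotimes_{l\in\sigma\setminus B}U_l$ by the subspaces
\[
\Bigl(\bigotimes_{l\in\sigma\setminus C}U_l\Bigr)\otimes
\ker\Bigl(\bigoplus_{l\in C}U_l\to U\Bigr),\qquad|C|=4 .
\]
We claim that multiplication $\Gamma_\sigma\to\Sym^{s-3}U$ is an isomorphism. This
implies the lemma, because $\dim U=6$ and $\zeta_\omega$ is evaluation at $\omega$.

The claim is clear for $s=3,4$. Let $s\geq5$. By induction, applied to
$\sigma\setminus l$, we have maps $\psi_l:U_l\otimes\Sym^{s-4}U\to\Gamma_\sigma$ whose images
together span $\Gamma_\sigma$. They satisfy
\begin{equation}\label{eq:swap}
\psi_l(y\otimes y'g)=\psi_m(y'\otimes yg)\qquad
\text{for }y\in U_l,\ y'\in U_m,\ g\in\Sym^{s-5}U .
\end{equation}
For $l\neq m$, this is seen by lifting $g$ to $\Gamma_{\sigma\setminus\{l,m\}}$. For $l=m$, we
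may assume by bilinearity that $y=f_l\wedge f_i$ and $y'=f_l\wedge f_j$, with
$i,j,l\in\sigma$ distinct. Then $y\in U_i$ and $y'\in U_j$, so
\[
\psi_l(y\otimes y'g)=\psi_j(y'\otimes yg)=\psi_i(y\otimes y'g)=\psi_l(y'\otimes yg).
\]
If $y_l\in U_l$ and $\sum y_l=0$, then (\ref{eq:swap}) gives
$\sum\psi_l(y_l\otimes y'g)=0$. So the $\psi_l$ glue to a map on $U\otimes\Sym^{s-4}U$. By
(\ref{eq:swap}) again, it factors through $\Sym^{s-3}U$. We obtain a surjection
$\Sym^{s-3}U\to\Gamma_\sigma$ that is a right inverse to multiplication. This proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
The Euler characteristic of (\ref{eq:koszul}) for $G=M$ is $\chi_a$. So
Lemmas~\ref{lem:rows} and~\ref{lem:strand} give the formula for $\mathcal B_M$. By
Lemma~\ref{lem:dict}, there is an exact sequence
\[
0\longrightarrow M\otimes M\stackrel{Q}{\longrightarrow}R\otimes R
\longrightarrow\RR[u,v]/J_A\longrightarrow0 .
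\]
We must show that the first map induces zero on $\Tor$. The form $Q$ is a sum of
products $q(X)q'(Y)$ of quadrics. By the K\"unneth formula, it suffices to show that
multiplication by any quadric $q$ induces zero from $K^\bullet(M)$ to $K^\bullet(R)$. By
the two lemmas, we only need that $q\,\zeta_\omega$ is a boundary when $\omega$ is
nondegenerate.

Put $\ell_i=\omega(f_i,X)$. Choose linear forms $m_i$ with $m_i(f_i)=q(f_i)$, and set
\[
c_{ij}\,=\,\omega(f_i,f_j)\,q+m_i\ell_j-m_j\ell_i .
\]
This quadric vanishes at $f_i$ and $f_j$, so it is an element of $R$ of degree one in
each of these two cameras. Expanding the Pfaffian of $\omega$ on the vectors
$f_i,f_j,f_k,X$, we find
\[
\ell_i\,c_{jk}-\ell_j\,c_{ik}+\ell_k\,c_{ij}\,=\,\Pf(\omega)\,q\,[ijk].
\]
Hence $\Pf(\omega)\,q\,\zeta_\omega$ is the boundary of
$\sum_{i<j}\bigl(\bigotimes_{l\neq i,j}\ell_l\bigr)\otimes c_{ij}$, where all indices range
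over $\sigma$. Finally, $M\otimes M$ has regularity $8$, and $R\otimes R$ has regularity at
most $6$. So $J_A$ has regularity $8$.
\end{proof}

\end{document}
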